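# A short proof of the optimal fractional Hardy inequality on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hake, Keller and Pogorzelski proved that a quotient of two discrete Riesz kernels is an optimal Hardy weight for $\Delta^\sigma$ on $\mathbb Z^d$ when $0<\sigma\le1$ and $\sigma<d/2$. We give a short, self-contained proof that works with the Green kernel in place of the kernel of $\Delta^\sigma$. One quadratic identity and one cutoff estimate give the inequality, its criticality, the absence of minimizers and the sharpness of the constant. No criticality theory is used. The same proof covers all $0<\sigma<d/2$.

## 1. Introduction

Let $\Delta f(x)=\sum_{|y-x|=1}(f(x)-f(y))$ on $\mathbb Z^d$, and let $p_t=e^{-t\Delta}1_0$ be the heat kernel. For $0<a<d/2$, the Riesz kernel is
$$g_a(x)=\frac1{\Gamma(a)}\int_0^\infty p_t(x)\,t^{a-1}\,dt .$$
It is denoted by $\kappa_{-a}$ in [HKP1].

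Fix $0<\sigma<d/2$. Put $Q(\varphi)=\langle\Delta^\sigma\varphi,\varphi\rangle$ on the space $C_c$ of finitely supported functions. Let $\mathcal D$, called $\mathcal D_0^\sigma$ in [HKP1], be the completion of $C_c$ in the norm $(Q(\varphi)+|\varphi(0)|^2)^{1/2}$. A function $W\ge0$ is a *Hardy weight* if $Q(\varphi)\ge\sum W|\varphi|^2$ for all $\varphi\in C_c$. By splitting into real and imaginary parts, it suffices to consider real functions on $\mathbb Z^d$.

**Theorem 1.** *Let $d\ge1$, $0<\sigma<d/2$, $\alpha_0=\frac d4+\frac\sigma2$ and $w=g_{\alpha_0-\sigma}/g_{\alpha_0}$.*

1. *(Inequality.) $w$ is a Hardy weight.*
2. *(Criticality.) If $W\ge w$ is a Hardy weight, then $W=w$.*
3. *(No minimizer.) $Q(\varphi)>\sum w\varphi^2$ for every nonzero $\varphi\in\mathcal D$.*
4. *(Asymptotics.) As $|x|\to\infty$,*
$$w(x)=\frac{c_{d,\sigma}}{|x|^{2\sigma}}+O\big(|x|^{-2\sigma-2}\big),\qquad c_{d,\sigma}=4^\sigma\frac{\Gamma(\frac d4+\frac\sigma2)^2}{\Gamma(\frac d4-\frac\sigma2)^2}.$$
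5. *(Optimal constant.) For every $\varepsilon>0$ and every finite set $K$, some $\varphi\in C_c$ vanishing on $K$ satisfies $Q(\varphi)<(1+\varepsilon)\sum w\varphi^2$. In particular, $c_{d,\sigma}$ cannot be increased, even outside a finite set.*

### Previous results

The constant $c_{d,\sigma}$ is the sharp constant on $\mathbb R^d$, due to Herbst [H] and Yafaev [Y]. On $\mathbb Z$, the weight was found by Ciaurri and Roncal [CR]. Keller and Nietschmann [KN] proved its optimality with an explicit null sequence. An $L^p$ version on $\mathbb Z$ is given in [BGKS].

For all $d$ and $\sigma\le1$, Theorem 1 is the main theorem of Hake, Keller and Pogorzelski [HKP1, Theorem 1.1]. Their proof has the following steps.

- They represent $\Delta^\sigma$ as a graph Laplacian and prove $\Delta^\sigma g_\alpha=g_{\alpha-\sigma}$ by regularization.
- They apply a potential-theoretic characterization of positive criticality to $g_{\alpha-\sigma}/g_\alpha$ for $\alpha<\alpha_0$.
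- They let $\alpha\uparrow\alpha_0$ and extract a diagonal null sequence. This uses kernel expansions that are uniform in $\alpha$, and the stationarity of a Gamma quotient at $\alpha_0$.
- They obtain the remaining conclusions from criticality theory on graphs.

Their kernel expansions rest on Pang's heat kernel bounds and a local limit theorem of Lawler and Limic.

In [HKP2] the same authors extend this approach to graphs with heat kernel bounds. In [HKP3] they prove by another method that the different weight $\Delta^\sigma\sqrt{g_\sigma}/\sqrt{g_\sigma}$ is optimal. For $\sigma<1$ they obtain its asymptotics, with a weaker error term, by comparison with $w$. Powers $\sigma>1$, to which the graph theory does not apply, are treated on the half-line by Štampach and Waclawek [SW].

### What is new

The proof below needs none of the steps listed above, and neither of the two heat kernel theorems. It has three ingredients.

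- The identity (6) bounds the Hardy deficit from both sides by an energy built from the Green kernel.
- This energy is estimated on a logarithmic cutoff by the rule $g_a*g_b=g_{a+b}$. There is no splitting into near and far regions, and no separate case $\sigma=1$.
- The kernel asymptotics follow from one application of Taylor's formula.

Only textbook facts about integration and the Fourier transform are assumed. The proof uses positivity of $\Delta^{-\sigma}$ and not the Markov property of $\Delta^\sigma$, so it also covers $1<\sigma<d/2$. To my knowledge that range is new. For example, $\sigma=2$ and $d\ge5$ give an optimal Rellich weight with constant $d^2(d-4)^2/16$.

Several underlying ideas are known. The lower bound in Lemma 3 is Schur's test with its remainder kept, a dual form of the ground state representation of [FLS]. Logarithmic cutoffs are standard in this subject. The idea of deducing criticality from a double integral of the Green kernel appears, for Dirichlet forms, in work of Takeda and Uemura [TU]. No result of these papers is used.

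We write $\langle x\rangle=1+|x|$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. Constants may depend on $d$ and on the exponents.

## 2. Preliminaries

**Riesz kernels.** The Fourier symbol of $\Delta$ is $\lambda(\theta)=\sum_j4\sin^2(\theta_j/2)$, and $\lambda\asymp|\theta|^2$ on $\mathbb T^d=[-\pi,\pi]^d$. So $\lambda^{-a}$ is integrable for $a<d/2$. By Fubini's theorem, $g_a$ is finite and is the sequence of Fourier coefficients of $\lambda^{-a}$. In particular it is even. It is strictly positive, because $e^{-t\Delta}=e^{-2dt}e^{tA}$, where $A$ is the adjacency operator.

From $p_s*p_t=p_{s+t}$, Tonelli's theorem and the Beta integral, we get
$$g_a*g_b=g_{a+b}\qquad(a,b>0,\ a+b<d/2).\tag{1}$$

The following lemma is proved in Section 4.

**Lemma 2.** *For $0<a<d/2$ and $x\neq0$,*
$$g_a(x)=C_a|x|^{2a-d}\big(1+O(|x|^{-2})\big),\qquad C_a=\frac{\Gamma(\frac d2-a)}{4^a\pi^{d/2}\,\Gamma(a)} .$$

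Since $g_a>0$, it follows that
$$g_a(x)\asymp\langle x\rangle^{2a-d}\qquad(x\in\mathbb Z^d).\tag{2}$$

**The space $\mathcal D$.** Let $\mu$ be normalized Lebesgue measure on $\mathbb T^d$. Then $Q(\varphi)=\int\lambda^\sigma|\hat\varphi|^2d\mu$. Since $\lambda^{-\sigma}$ is integrable, Cauchy–Schwarz gives $L^2(\lambda^\sigma\mu)\subset L^1(\mu)$ and $\varphi(x)^2\le CQ(\varphi)$. Thus $\sqrt Q$ is an equivalent norm on $\mathcal D$, and convergence in $\mathcal D$ implies pointwise convergence. By Fatou's lemma, every Hardy inequality extends from $C_c$ to $\mathcal D$.

Trigonometric polynomials are dense in $L^2(\lambda^\sigma\mu)$, so $\mathcal D=\{\varphi:\hat\varphi\in L^2(\lambda^\sigma\mu)\}$. For $f\in C_c$, the function $g_\sigma*f$ has Fourier transform $\lambda^{-\sigma}\hat f$, which lies in this $L^2$ space. Hence
$$g_\sigma*f\in\mathcal D,\qquad Q(\varphi,g_\sigma*f)=\sum\varphi f\qquad(f\in C_c,\ \varphi\in\mathcal D).\tag{3}$$

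## 3. Proof of Theorem 1

Put $\alpha=\alpha_0$, so that $\sigma<\alpha<d/2$, and write
$$G=g_\sigma,\qquad k=g_{\alpha-\sigma},\qquad u=g_\alpha,\qquad w=k/u .$$
By (1) and (2),
$$G*k=u,\qquad wu^2=ku\asymp\langle x\rangle^{-d}.\tag{4}$$
Let $\|\varphi\|_w^2=\sum w\varphi^2$, and let $h(\varphi)=Q(\varphi)-\|\varphi\|_w^2$ be the Hardy deficit. For $\eta\in C_c$ put $T\eta=G*(k\eta)$, which lies in $\mathcal D$ by (3). For any function $\eta$ define
$$E(\eta)=\frac12\sum_{x,y}k(x)\,G(x-y)\,k(y)\,\big(\eta(x)-\eta(y)\big)^2\in[0,\infty].$$

**Lemma 3.** *For all $\varphi\in\mathcal D$ and $\eta\in C_c$, we have $\|\varphi\|_w<\infty$ and*
$$h(\varphi)\ge E(\varphi/u),\qquad h(T\eta)\le E(\eta).\tag{5}$$

*Proof.* Expand the square in $E(\eta)$ and use $G*k=u$ and (3). This gives
$$E(\eta)=\sum ku\eta^2-\sum k\eta\,T\eta=\|u\eta\|_w^2-Q(T\eta).$$
By (3) we also have $Q(\varphi,T\eta)=\sum\varphi k\eta=\sum w\,\varphi\,u\eta$. Therefore, whenever $\varphi\in\mathcal D$ and $\|\varphi\|_w<\infty$,
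$$\boxed{\,h(\varphi)-E(\eta)=Q(\varphi-T\eta)-\|\varphi-u\eta\|_w^2\,}\tag{6}$$
because the cross terms on the right cancel.

For $\varphi\in C_c$, take $\eta=\varphi/u$ in (6). This gives $\|\varphi\|_w^2+E(\varphi/u)\le Q(\varphi)$, which extends to all $\varphi\in\mathcal D$ by Fatou's lemma. In particular, (6) holds on all of $\mathcal D$. Taking $\varphi=T\eta$ in (6) gives the second inequality. ∎

**Lemma 4.** *For $R\ge2$, let $\eta_R(x)=\big(1-\frac{\log\langle x\rangle}{\log R}\big)_+$. Then $E(\eta_R)\le C/\log R$.*

*Proof.* Fix $\delta>0$ with $\sigma<\alpha-\delta$ and $\alpha+\delta<d/2$. By (1) and (2),
$$\sum_yG(x-y)k(y)\langle y\rangle^{\pm2\delta}\asymp(g_\sigma*g_{\alpha-\sigma\pm\delta})(x)=g_{\alpha\pm\delta}(x)\asymp u(x)\langle x\rangle^{\pm2\delta}.$$
Since $\log^2s\le\delta^{-2}(s^{2\delta}+s^{-2\delta})$ for all $s>0$, it follows that
$$\sum_yG(x-y)k(y)\log^2\frac{\langle y\rangle}{\langle x\rangle}\le Cu(x).$$
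A pair $(x,y)$ contributes to $E(\eta_R)$ only if $\langle x\rangle<R$ or $\langle y\rangle<R$. Moreover, $|\eta_R(x)-\eta_R(y)|\le|\log(\langle y\rangle/\langle x\rangle)|/\log R$. By symmetry and (4),
$$E(\eta_R)\le\frac{C}{\log^2R}\sum_{\langle x\rangle<R}k(x)u(x)\le\frac{C'}{\log R}.\qquad∎$$

*Proof of Theorem 1.* Let $\varphi_R=T\eta_R\in\mathcal D$. As $R\to\infty$ we have $\eta_R\uparrow1$. Monotone convergence and Lemmas 3 and 4 give
$$\varphi_R\uparrow G*k=u\ \text{ pointwise},\qquad 0\le h(\varphi_R)\le C/\log R\to0.\tag{7}$$

*1. Inequality.* By (5), $h\ge0$ on $\mathcal D$.

*2. Criticality.* Let $W\ge w$ be a Hardy weight. For each $x$,
$$0\le(W(x)-w(x))\,\varphi_R(x)^2\le h(\varphi_R)\to0 .$$
Since $\varphi_R(x)\to u(x)>0$, we get $W(x)=w(x)$.

*3. No minimizer.* Let $\varphi\in\mathcal D$ satisfy $h(\varphi)=0$. Then $E(\varphi/u)=0$ by (5), so $\varphi$ is a constant multiple of $u$. But $\|\varphi\|_w<\infty$, whereas $\|u\|_w=\infty$ by (4). Hence $\varphi=0$.

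*4. Asymptotics.* Lemma 2 gives $w(x)=(C_{\alpha-\sigma}/C_\alpha)|x|^{-2\sigma}(1+O(|x|^{-2}))$, where
$$\frac{C_{\alpha-\sigma}}{C_\alpha}=4^\sigma\,\frac{\Gamma(\alpha)}{\Gamma(\alpha-\sigma)}\,\frac{\Gamma(\frac d2+\sigma-\alpha)}{\Gamma(\frac d2-\alpha)}.\tag{8}$$
At $\alpha=\alpha_0$ this equals $c_{d,\sigma}$.

*5. Optimal constant.* Suppose that $\varepsilon\|\psi\|_w^2\le h(\psi)$ for all $\psi\in C_c$ vanishing on $K$. Take $\psi=\varphi-1_K\varphi$ with $\varphi\in C_c$. Since $h$ is a nonnegative quadratic form,
$$\varepsilon\sum_{x\notin K}w(x)\varphi(x)^2\le2h(\varphi)+2h(1_K\varphi).$$
Both sides are continuous on $\mathcal D$, so this also holds for $\varphi=\varphi_R$. By (7), the right side then tends to $2h(1_Ku)<\infty$. The left side tends to $\varepsilon\sum_{x\notin K}k(x)u(x)=\infty$, a contradiction. ∎

## 4. Proof of Lemma 2

Let $q_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. It suffices to prove the following form of the local limit theorem:
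$$|p_t(x)-q_t(x)|\le C\,(t+|x|^2)^{-d/2-1}\qquad(t>0,\ x\in\mathbb Z^d\setminus\{0\}).\tag{9}$$
Indeed, integrate against $t^{a-1}dt/\Gamma(a)$ and substitute $s=|x|^2/4t$. Then $q_t(x)$ contributes exactly $C_a|x|^{2a-d}$, and the right side of (9) contributes a finite multiple of $|x|^{2a-d-2}$.

To prove (9), choose $\chi\in C_c^\infty((-2\pi,2\pi)^d)$ whose $2\pi\mathbb Z^d$-translates sum to $1$. A mollification of the indicator of $[-\pi,\pi]^d$ will do. Note that $\chi=1$ near $0$. By periodicity,
$$p_t(x)=(2\pi)^{-d}\int_{\mathbb R^d}\chi(\theta)e^{-t\lambda(\theta)}e^{ix\cdot\theta}\,d\theta=\mathcal F^{-1}[\chi e^{-t\lambda}](x)\qquad(x\in\mathbb Z^d).$$
Recall that $\mathcal F^{-1}$ preserves bounded subsets of the Schwartz space $\mathcal S(\mathbb R^d)$.

*Case $t\le1$.* The functions $\chi e^{-t\lambda}$ are bounded in $\mathcal S$, so $p_t(x)\le C|x|^{-d-2}$. Also $q_t(x)\le Ct|x|^{-d-2}$. Since $t\le1\le|x|^2$, this gives (9).

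*Case $t\ge1$.* Write $\lambda(\theta)=\sum_j\theta_j^2S(\theta_j)^2$, where
$$S(s)=\frac{\sin(s/2)}{s/2}=\int_{-1/2}^{1/2}\cos(sv)\,dv .$$
The function $S$ and all its derivatives are bounded, and $S(\theta_j)^2\ge c>0$ for $\theta\in\operatorname{supp}\chi$. For $0\le r\le1$ and $\xi\in\mathbb R^d$, put
$$F_r(\xi)=\chi(r\xi)\exp\Big(-\sum_j\xi_j^2S(r\xi_j)^2\Big).$$
By the chain rule, each partial derivative of $F$ in $(r,\xi)$ is bounded by a polynomial in $|\xi|$ times $e^{-c|\xi|^2}$, uniformly in $r$. We have $F_0(\xi)=e^{-|\xi|^2}$. Also $\partial_rF_r=0$ at $r=0$, because $S'(0)=0$ and $\nabla\chi(0)=0$. By Taylor's formula in $r$, the family $r^{-2}(F_r-F_0)$, $0<r\le1$, is therefore bounded in $\mathcal S$.

Now take $r=t^{-1/2}$ and substitute $\theta=r\xi$. We obtain
$$|p_t(x)-q_t(x)|=r^d\,\big|\mathcal F^{-1}[F_r-F_0](rx)\big|\le Cr^{d+2}(1+r^2|x|^2)^{-d/2-1},$$
which is (9). ∎

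This completes the proof of Theorem 1.

## 5. Complement: the other exponents

The classification of the whole family $w_\alpha=g_{\alpha-\sigma}/g_\alpha$, proved in [HKP1] for $\sigma\le1$, was not needed above. It follows from the same lemmas.

**Proposition 5.** *Let $0<\sigma<\alpha<d/2$. Then $w_\alpha$ is a Hardy weight. If $\alpha<\alpha_0$, it is critical and $g_\alpha\in\mathcal D$ is a minimizer. If $\alpha>\alpha_0$, then $(1+\varepsilon)w_\alpha$ is a Hardy weight for some $\varepsilon>0$, so $w_\alpha$ is not critical.*

*Proof.* Use the notation of Section 3 with this $\alpha$. Lemma 3 is unchanged, so $w_\alpha$ is a Hardy weight. In (4) we now have $ku\asymp\langle x\rangle^{-d+4(\alpha-\alpha_0)}$.

Let $\alpha<\alpha_0$. Then $ku\le C\langle x\rangle^{-d}$, so Lemma 4 and the proof of criticality still apply. Since $2\alpha-\sigma<d/2$, we have $\hat u=\lambda^{-\alpha}\in L^2(\lambda^\sigma\mu)$. Thus $u\in\mathcal D$, and by (1),
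$$Q(u)=g_{2\alpha-\sigma}(0)=(k*u)(0)=\sum w_\alpha u^2 .$$

Let $\alpha>\alpha_0$. Then $\sum ku=\infty$, so as before $h(\varphi)>0$ for all nonzero $\varphi\in\mathcal D$. The constant (8) equals $4^\sigma\gamma(\alpha)\gamma(2\alpha_0-\alpha)$, where $\gamma(a)=\Gamma(a)/\Gamma(a-\sigma)$. Since $(\log\Gamma)''(a)=\sum_{n\ge0}(a+n)^{-2}$ is strictly decreasing, $\gamma$ is strictly log-concave on $(\sigma,\infty)$. So this constant is less than $4^\sigma\gamma(\alpha_0)^2=c_{d,\sigma}$. Hence $w_\alpha\le\tau w_{\alpha_0}$ outside a finite set $K$, for some $\tau\in(0,1)$. The Hardy inequality for $w_{\alpha_0}$ then gives
$$(1-\tau)Q(\varphi)\le h(\varphi)+\sum_Kw_\alpha\varphi^2\qquad(\varphi\in\mathcal D).$$
Suppose that $Q(\varphi_n)=1$ and $h(\varphi_n)\to0$. A subsequence converges weakly in $\mathcal D$, hence pointwise, to some $\varphi$. The last inequality shows that $\varphi\ne0$. But $h$ is a continuous nonnegative quadratic form, hence weakly lower semicontinuous, so $h(\varphi)=0$. This contradiction shows that $h(\varphi)\ge\varepsilon Q(\varphi)\ge\varepsilon\sum w_\alpha\varphi^2$ on $\mathcal D$ for some $\varepsilon>0$. ∎
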